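\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\der}{\mathrm d}
\newcommand{\geod}{\mathcal I}
\newcommand{\abel}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title[Necessity of the Herglotz condition]{The geodesic ray transform on spherically symmetric Finsler manifolds: necessity of the Herglotz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the geodesic ray transform on a spherically symmetric reversible Finsler ball with strictly convex boundary is injective if and only if the Herglotz condition holds, provided that the norm is analytic in the direction variable or satisfies a finite type condition. This covers all smooth Riemannian metrics and the norms of elastic qP-waves, and annuli are treated as well. When the condition fails, even on a single sphere, the kernel contains an infinite-dimensional space of smooth functions. We also show that the equivalence is false for arbitrary smooth Finsler norms, and that a one-sided Herglotz condition gives injectivity without reversibility.
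\end{abstract}

\maketitle

\section{Introduction}
On which spherically symmetric Finsler manifolds is a function determined by its integrals over geodesics? Ilmavirta and M\"onkk\"onen~\cite{IM} proved that the geodesic ray transform~$\geod$ is injective on~$L^2$ if the norm is reversible and satisfies the Herglotz condition, which says that the concentric spheres are strictly convex. Whether this condition is necessary was left open already in the Riemannian case by de Hoop and Ilmavirta~\cite[Section~1.1]{dHI}.

We prove that it is necessary for a class of norms containing all smooth Riemannian metrics, and that it is not necessary for all smooth Finsler norms. The main difficulty is the case where convexity degenerates on one sphere and there is no shadow zone. The angular Fourier modes then satisfy Abel equations with an unbounded phase. We find nonzero solutions of these equations by contour integration if the norm is analytic in the direction variable, and by a parametrix on each dyadic scale if the degeneracy has finite order.

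The transform~$\geod$ is the linearization of travel times under conformal variations of the norm~\cite[Section~5]{IM}. Our result therefore tells exactly when conformally linearized qP-wave travel time tomography has a unique solution in a spherically symmetric elastic ball with strictly convex boundary.

\subsection{The main theorem}
Let $n\geq2$, $0\leq R<1$ and $M=\{z\in\R^n:R\leq|z|\leq1\}$, so that $M$ is a ball when $R=0$. A Finsler norm $F=F(z,v)$ on~$M$ is spherically symmetric if it is invariant under $SO(n)$, and reversible if $F(z,-v)=F(z,v)$. We put $\geod f(\gamma)=\int_\gamma f\,\der t$, where $\gamma$ runs over the unit speed geodesics with both ends on the outer sphere. For $f\in L^1(M)$ the equation $\geod f=0$ is understood almost everywhere.

Define
\[
b_\pm(r)=F(re_1,\pm re_2).
\]
If $F$ is reversible, these functions coincide and we call them~$b$. The Herglotz condition of~\cite{IM} then reads
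\begin{equation}\label{eq:herglotz}
b'(r)>0\quad\text{for all }r\in(R,1].
\end{equation}
For a radial sound speed~$c$ one has $b(r)=r/c(r)$. The inequality $b'(1)>0$ means that the outer boundary is strictly convex.

We call $F$ \emph{fiberwise analytic} if near each $(z,v)$ with $v\neq0$ it has a smooth extension to complex~$v$ which is holomorphic in~$v$. No analyticity in~$z$ is required. Smooth Riemannian metrics have this property. So do the qP-wave norms of smooth elastic media, since the square of the dual norm is a simple eigenvalue of the Christoffel matrix~\cite{dHILS}.

\begin{theorem}\label{thm:main}
Let $F$ be a smooth spherically symmetric reversible Finsler norm on~$M$ with $b'(1)>0$, and with $b'(R)>0$ if $R>0$. Assume that
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $F$ is fiberwise analytic, or
\item $b'$ has no zero of infinite order.
\end{enumerate}
Then the following are equivalent.
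\begin{enumerate}[label=\textup{(\roman*)}]
\item The Herglotz condition~\eqref{eq:herglotz} holds.
\item Every geodesic leaves $M$ in finite time.
\item $\geod$ is injective on $L^1(M)$.
\item The kernel of $\geod$ in $C^\infty(M)$ is finite-dimensional.
\end{enumerate}
\end{theorem}

Injectivity holds under weaker assumptions.

\begin{theorem}\label{thm:irreversible}
Let $F$ be a smooth spherically symmetric Finsler norm on~$M$, not necessarily reversible. Suppose that for each $r\in(R,1]$ there is a sign, possibly depending on~$r$, such that
\begin{equation}\label{eq:onesided}
b_\pm'(r)>0\quad\text{and}\quad b_\pm(r)<b_\pm(r')\ \text{ for all }r'\in(r,1].
\end{equation}
Then $\geod$ is injective on $L^1(M)$.
\end{theorem}

Applied on closed subannuli, this contains the main theorem of~\cite{IM}. One would like to remove the alternative (A) or (B) from theorem~\ref{thm:main}, but that is impossible.

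\begin{theorem}\label{thm:example}
For every $n\geq2$ and $0\leq R<r_*<1$ there is a smooth spherically symmetric reversible Finsler norm on~$M$ such that $b'(r_*)=0$, $b'(r)>0$ for $r\neq r_*$, and $\geod$ is injective on $L^2(M)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} gives an infinite-dimensional kernel for the real analytic metric $\der r^2+b(r)^2g_{S^{n-1}}$ on the ball with $b(0)=0$ and $b'(r)=(1-4r^2)^2$, although all the spheres but one are strictly convex. It does the same for the Riemannian metric which has the function~$b$ of theorem~\ref{thm:example}. Hence no condition on~$b$ alone characterizes injectivity among all smooth reversible norms.
\end{remark}

\begin{remark}
Neither reversibility nor the assumption $b'(1)>0$ can be omitted from theorem~\ref{thm:main}. On a planar annulus the Randers norms $(\der r^2+\alpha(r)^2\der\theta^2)^{1/2}+\beta(r)\der\theta$ have arbitrary positive $b_\pm=\alpha\pm\beta$, so theorem~\ref{thm:irreversible} allows trapped geodesics. On the round hemisphere $b'(1)=0$, and $\geod$ is injective because the Funk transform is injective on even functions~\cite{Hel}. We do not characterize injectivity for irreversible norms or for degenerate boundaries.
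\end{remark}

\subsection{Related results}
The reduction of rotation invariant problems to Abel and Volterra equations goes back to Cormack~\cite{Cor} and Romanov~\cite{Rom}; see also~\cite{Q83}. Under the Herglotz condition it gives injectivity for Riemannian metrics~\cite{Sha,dHI} and for reversible Finsler norms~\cite{IM}. Theorem~\ref{thm:irreversible} follows by this classical method, once one avoids the mirror symmetry of geodesics used in~\cite{IM}. Our main contributions are the converse in theorem~\ref{thm:main} and theorem~\ref{thm:example}.

Without symmetry, injectivity holds in dimensions $n\geq3$ under a strictly convex foliation condition by Uhlmann and Vasy~\cite{UV}, and Zhou's appendix to that paper treats general families of curves. A recent preprint of Stefanov~\cite{Ste} proves injectivity on non-trapping Riemannian surfaces with strictly convex boundary. Guillarmou~\cite{Gui} allows hyperbolic trapping when there are no conjugate points. These results give sufficient conditions. Theorem~\ref{thm:main} shows that one degenerate leaf of a convex foliation can destroy injectivity in every dimension.

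Particular surfaces of revolution with a kernel are known, for instance those containing a cylinder; see~\cite[Section~2.3]{IMo} and~\cite[Chapter~2]{PSU}. Non-uniqueness caused by low velocity zones is classical in travel time tomography~\cite{GM}, and it corresponds to the easy case~1 in our proof of theorem~\ref{thm:main}. Conjugate points cause cancellation of singularities on surfaces~\cite{MSU}. In the finite type case we use them to produce an exact kernel.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} describes the geodesics and the associated Abel transforms. In section~\ref{sec:main} we prove theorems~\ref{thm:main} and~\ref{thm:irreversible}, using two lemmas on degenerate Abel transforms whose proofs occupy section~\ref{sec:kernel}. Theorem~\ref{thm:example} is proved in section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}
A smooth function is called flat at a point if it vanishes there with all its derivatives. The letters $c$ and $C$ denote positive constants.

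\subsection{Finsler manifolds}\label{sec:finsler}
A Finsler norm is positively homogeneous in~$v$, smooth and positive for $v\neq0$, and the Hessian of~$F^2$ in~$v$ is positive definite. Its unit speed geodesics are the projections of the Hamiltonian trajectories of the dual norm~$F^*$ on $\{F^*=1\}$.

If $n\geq3$, every pair $(z,v)$ is fixed by a reflection, so a spherically symmetric norm is $O(n)$-invariant. Planes through the origin are then fixed point sets of isometries, and every geodesic lies in such a plane. By Fubini's theorem, if $f\in L^q(M)$ and $\geod f=0$, then the restriction of~$f$ to almost every plane is in~$L^q$ away from the origin and has vanishing transform. So injectivity can be studied in a plane, which we identify with~$\C$, writing $z=re^{i\theta}$.

\subsection{The Herglotz condition}\label{sec:herglotz}
The momentum~$p$ dual to~$\theta$ is constant along geodesics. On the positively curved closed curve $\{F^*=1\}$ over a point of radius~$r$, it ranges over $[-b_-(r),b_+(r)]$ by duality, and $\dot r=0$ exactly at the two extreme points.

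Fix $r_*>0$ and set
\[
s=r_*-r,\qquad x(s)=b_+(r_*)-b_+(r_*-s),\qquad y=b_+(r_*)-p.
\]
Let $\xi$ be the momentum dual to~$s$. By the Morse lemma with parameters, near the maximum of~$p$ the curve $\{F^*=1\}$ has a smooth parametrization
\[
y=x(s)+\eta^2,\qquad \xi=\Xi(s,\eta),\qquad \partial_\eta\Xi>0,\qquad |\eta|\leq\eta_1 .
\]
Differentiating $F^*=1$ in~$\eta$ gives $\dot s\,\partial_\eta\Xi=2\eta\dot\theta$, and Euler's identity gives $\xi\dot s+p\dot\theta=1$. Since $y$ is conserved, in a suitable parameter~$\tau$ the geodesics satisfy
\begin{equation}\label{eq:flow}
\frac{\der s}{\der\tau}=\eta,\qquad
\frac{\der\eta}{\der\tau}=-\frac{x'(s)}2,\qquad
\frac{\der\theta}{\der\tau}=\lambda(s,\eta),\qquad
\frac{\der t}{\der\tau}=\kappa(s,\eta),
\end{equation}
where $\lambda=\frac12\partial_\eta\Xi>0$ and $\kappa=\eta\Xi+p\lambda>0$. If $F$ is fiberwise analytic, the implicit function theorem shows that $\Xi$, $\lambda$ and~$\kappa$ are holomorphic in~$\eta$ in a fixed disc, and smooth in~$s$, for small~$s$.

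By~\eqref{eq:flow}, at a counterclockwise tangency with a circle $\ddot r$ has the sign of $b_+'(r)$, and the circle is a geodesic if $b_+'(r)=0$.

\subsection{Geodesic ray transform and Abel transforms}
The following lemma is standard; compare~\cite[Theorem~12]{dHI}.

\begin{lemma}\label{lem:abel}
For $u\in[u_0,u_1]$ let
\[
Th(u)=\int_u^{u_1}W(u,v)(v-u)^{-1/2}h(v)\,\der v,
\]
where $W$ is bounded, measurable, uniformly Lipschitz in~$u$, and $|W(v,v)|\geq c$. If $h\in L^1$ and $Th=0$ on $[u,u_1]$, then $h=0$ on $[u,u_1]$. If $W$ is smooth, then $T$ is a bijection on the space of smooth functions on $[u_0,u_1]$ which vanish near~$u_1$.
\end{lemma}

\begin{proof}
Integration of order $1/2$ is injective, and
\[
\int_w^{u_1}\frac{Th(u)}{\sqrt{u-w}}\,\der u=\int_w^{u_1}\bigg(\int_0^1\frac{W(w+t(v-w),v)}{\sqrt{t(1-t)}}\,\der t\bigg)h(v)\,\der v .
\]
The inner integral is Lipschitz in~$w$ and equals $\pi W(v,v)$ at $w=v$. Differentiation in~$w$ thus turns $Th=g$ into an equivalent Volterra equation of the second kind. Its kernel is bounded, and smooth if $W$ is smooth.
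\end{proof}

For real~$\rho$, let $\gamma_\rho$ be the unit speed geodesic with $\gamma_\rho(0)=\rho$ whose initial velocity is a positive multiple of~$i$.

\begin{lemma}\label{lem:modes}
Let $b_+'>0$ on $[\rho_0,\rho_1]$. Assume either that $\rho_0>0$ and $k\in\Z$, or that $\rho_0=0$, $F$ is reversible and $k\in\{0,1\}$. For $\rho_0\leq\rho<\rho_1$, the integral of $h(|z|^2)z^k$ over the arc of~$\gamma_\rho$ through~$\rho$ in $\{|z|\leq\rho_1\}$ equals $\rho^kT_kh(\rho^2)$. Here $T_k$ is an operator as in lemma~\ref{lem:abel} on $[\rho_0^2,\rho_1^2]$, with a smooth kernel.
\end{lemma}

\begin{proof}
The function $|\gamma_\rho(t)|^2$ has a nondegenerate minimum at $t=0$. It has no other critical point on the arc, because $0\leq p=b_+(\rho)<b_+(r)$ for $\rho<r\leq\rho_1$. So the arc has a parameter~$\zeta$, smooth in $(\rho,t)$ and increasing in~$t$, with $|\gamma_\rho|^2=\rho^2+\zeta^2$. The integral is
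\[
\int h(\rho^2+\zeta^2)\,w(\rho,\zeta)\,\der\zeta,\qquad w=\gamma_\rho^k\,\frac{\partial t}{\partial\zeta},
\]
and only the even part of~$w$ in~$\zeta$ contributes. If $\rho_0>0$, Whitney's theorem on smooth even functions~\cite{Whi} writes this part as $\rho^kw_0(\rho^2,\zeta^2)$ with $w_0$ smooth and $w_0(\rho^2,0)>0$. If $\rho_0=0$, reversibility and rotation by~$\pi$ give $\gamma_{-\rho}(t)=-\gamma_\rho(-t)$. Hence $w(-\rho,\zeta)=(-1)^kw(\rho,-\zeta)$, and the same representation holds for $k=0,1$. Now substitute $v=\rho^2+\zeta^2$.
\end{proof}

When $b_+'(r_*)=0$ we need another formula. Assume that $x'>0$ on $(0,s_1]$ and $x(s_1)<\eta_1^2$, and define $s_y$ by $x(s_y)=y$. Let $\abel_ka(y)$ be the integral of $a(s)e^{ik\theta}$ over the arc of $\gamma_{r_*-s_y}$ in $\{s\geq0\}$. By~\eqref{eq:flow},
\begin{equation}\label{eq:K}
\begin{gathered}
\abel_ka(y)=\int_0^{s_y}K(y,s)a(s)\,\der s,\\
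K(y,s)=\sum_\pm\frac{\kappa(s,\eta_s)}{|\eta_s|}\exp\bigg({-ik}\int_s^{s_y}\frac{\lambda(u,\eta_u)}{\eta_u}\,\der u\bigg),\qquad \eta_u=\pm\sqrt{y-x(u)} .
\end{gathered}
\end{equation}
On functions vanishing near $s=0$ this operator is covered by lemmas~\ref{lem:abel} and~\ref{lem:modes}. Its transpose is
\begin{equation}\label{eq:transpose}
\abel_k^t\psi(s)=\int_{y>x(s)}\psi(y)K(y,s)\,\der y=2\int\psi(x(s)+\eta^2)\kappa(s,\eta)e^{ik\theta(s,\eta)}\,\der\eta,
\end{equation}
where $\theta(s,\eta)$ is the angle measured from the lowest point of the geodesic. If $\psi\in C_c^\infty((0,x(s_1)))$, then $\abel_k^t\psi$ is smooth on $[0,s_1]$ and vanishes near~$s_1$.

\section{Proof of the main theorem}\label{sec:main}
We begin with injectivity, which follows by layer stripping.

\begin{lemma}\label{lem:strip}
Let $n=2$ and let \eqref{eq:onesided} hold with some sign at each $r\in(r_0,r_1]$. If $f$ is integrable away from the origin, vanishes for $|z|>r_1$ and satisfies $\geod f=0$, then $f=0$ for $|z|>r_0$.
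\end{lemma}

\begin{proof}
Otherwise let $r_2>r_0$ be the least radius outside which $f$ vanishes. After a reflection we may assume that \eqref{eq:onesided} holds at~$r_2$ with the plus sign. For small $\delta>0$ it then holds on $[r_2-\delta,r_2]$ with that sign. For $\rho$ in this interval $\dot r\neq0$ on~$\gamma_\rho$ whenever $\rho<r\leq1$, so both ends of~$\gamma_\rho$ reach the outer sphere. Expand the integrals of~$f$ over the geodesics $e^{i\theta}\gamma_\rho$ in a Fourier series in~$\theta$. By lemmas~\ref{lem:modes} and~\ref{lem:abel}, every angular Fourier coefficient of~$f$ vanishes on $[r_2-\delta,r_2]$. This contradicts the choice of~$r_2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:irreversible}]
Apply lemma~\ref{lem:strip} with $r_0=R$ and $r_1=1$, in almost every plane if $n\geq3$.
\end{proof}

The converse rests on the next two lemmas. In both of them $k\geq1$, $x'>0$ on $(0,s_1]$, and $x'(0)=x''(0)=0$. Let $V_k(s_0)$ be the space of $a\in C^\infty([0,s_0])$ which are flat at~$0$ and satisfy $\abel_ka=0$ on $(0,x(s_0)]$.

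\begin{lemma}\label{lem:analytic}
If $F$ is fiberwise analytic, then $\dim V_k(s_0)=\infty$ for some $s_0>0$.
\end{lemma}

\begin{lemma}\label{lem:finite}
If $x$ is not flat at~$0$, then $\dim V_k(s_0)=\infty$ for some $s_0>0$.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Under (i), the second derivative of~$|z|^2$ along a geodesic is positive whenever the first one vanishes. By compactness, for large~$C$ the second derivative of $e^{C|z|^2}$ along unit speed geodesics has a positive lower bound. This gives (ii). If (i) fails, then $b'$ has a zero and some circle is a geodesic. Thus (i) and (ii) are equivalent. By theorem~\ref{thm:irreversible}, (i) implies (iii), and (iii) clearly implies (iv). We assume that (i) fails and disprove (iv).

Let $\mathcal B$ be the set of nonzero $r\in[R,1]$ such that $b'(r)\leq0$, or $b(r')\leq b(r)$ for some $r'>r$. If $R=0$, this set stays away from~$0$, since $b(0)=0$, $b'(0)>0$ and $b>0$ on $(0,1]$. It is closed, nonempty, and does not contain~$1$. Let $r_*=\min\mathcal B$, so that $b'>0$ on $[R,r_*)$.

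Observe that if a geodesic with ends on the outer sphere enters a smaller concentric ball, each of its arcs in that ball has a lowest point. Up to rotation and reversal, it is therefore an arc of some~$\gamma_\rho$ with $\rho\geq R$.

\smallskip\noindent\emph{Case 1: $b'(r_*)>0$.}
Choose $\rho_1\in(r_*,1)$ with $b'>0$ on $[R,\rho_1]$. As $r_*\in\mathcal B$, there is $r'>\rho_1$ with $b(r')\leq b(r_*)$. For $r_*<\rho\leq\rho_1$ the geodesic~$\gamma_\rho$ has $p=b(\rho)>b(r')$, so it never reaches radius~$r'$. Given $g\in C_c^\infty((r_*^2,\rho_1^2))$, solve $T_0h=g$ on $[R^2,\rho_1^2]$ and extend $h$ by zero. Then $f=h(|z|^2)$ is smooth and integrates to zero over~$\gamma_\rho$ for $\rho\leq r_*$. Hence $\geod f=0$, and $g\mapsto f$ is injective.

\smallskip\noindent\emph{Case 2: $b'(r_*)\leq0$.}
Now $R<r_*<1$ and $b'(r_*)=0$. The minimality of~$r_*$ gives $b\leq b(r_*)$ to the left of~$r_*$ and $b\geq b(r_*)$ to the right, so $b''(r_*)=0$. By lemma~\ref{lem:analytic} or~\ref{lem:finite}, $\dim V_1(s_0)=\infty$ for some~$s_0$.

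Take $a\in V_1(s_0)$. Extend it by zero to $s<0$, and multiply it by a fixed cutoff which equals~$1$ for $s\leq s_0/2$ and vanishes near~$s_0$. After multiplication by $e^{i\theta}$ we have a smooth function $h_0(|z|^2)z$. Its integral over the arc of~$\gamma_\rho$ in $\{|z|\leq r_*\}$ is smooth in $\rho<r_*$, since this arc meets the circle $|z|=r_*$ transversally. The integral vanishes for $\rho\geq r_*-s_0/2$, and it is odd in~$\rho$ if $R=0$. So it equals $\rho g(\rho^2)$ with $g$ smooth.

Solve $T_1h_1=-g$ on $[R^2,(r_*-s_0/4)^2]$, extend by zero, and let $h=h_0+h_1$. Then $h(|z|^2)z$ is smooth, vanishes for $|z|\geq r_*$, and integrates to zero over all the arcs above. It thus lies in the kernel of the planar transform, and so do its real and imaginary parts. In~$\R^n$ put $f(z)=h(|z|^2)z$ if $n=2$, and $f(z)=h(|z|^2)z_1$ if $n\geq3$. In the latter case reflection invariance shows that $h(|z|^2)\bar z$ is also in the planar kernel. The restriction of~$f$ to any plane is a linear combination of these two functions, so $\geod f=0$.

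Finally, $h_1(|z|^2)=0$ for $|z|\geq r_*-s_0/2$. If $f=0$, then $a=0$ on $[0,s_0/2]$, and hence on $[0,s_0]$ by lemmas~\ref{lem:abel} and~\ref{lem:modes}. So the linear map $a\mapsto f$ is injective.
\end{proof}

\section{Kernels of degenerate Abel transforms}\label{sec:kernel}
Here we prove lemmas~\ref{lem:analytic} and~\ref{lem:finite}. We fix $k\geq1$ and write $\abel=\abel_k$.

\subsection{A contour integral}\label{sec:contour}
Assume that $\lambda$ and~$\kappa$ are holomorphic in~$\eta$ near $\{|\eta|^2\leq2\delta\}$ for $0\leq s\leq s_1$, where $\delta>x(s_1)$. For $0<y<x(\sigma)$ define
\[
B(\sigma,y)=\sum_\pm\frac1{|\eta_\sigma|}\exp\bigg({-ik}\int_{s_y}^\sigma\frac{\lambda(u,\eta_u)}{\eta_u}\,\der u\bigg),\qquad\eta_u=\pm i\sqrt{x(u)-y}.
\]
For $0\leq s\leq\sigma\leq s_1$ and complex $y\notin[x(s),x(\sigma)]$ with $|y|\leq\delta$, define
\[
G(y;\sigma,s)=\sum\frac{\kappa(s,\eta_s)}{\eta_s\eta_\sigma}\exp\bigg({-ik}\int_s^\sigma\frac{\lambda(u,\eta_u)}{\eta_u}\,\der u\bigg).
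\]
This sum is over the two square roots $\eta_u$ of $y-x(u)$ which are continuous in $u\in[s,\sigma]$. Hence $G$ is single-valued and holomorphic in~$y$. The next lemma is an analogue of Cormack's identity for Chebyshev polynomials~\cite{Cor}.

\begin{lemma}\label{lem:contour}
The function $N(\sigma,s)=-i\oint_{|y|=\delta}G(y;\sigma,s)\,\der y$ is smooth for $0\leq s\leq\sigma\leq s_1$, and $N(s,s)=4\pi\kappa(s,0)$. If $0<s<\sigma$, then
\begin{equation}\label{eq:BK}
\int_{x(s)}^{x(\sigma)}B(\sigma,y)K(y,s)\,\der y=N(\sigma,s).
\end{equation}
\end{lemma}

\begin{proof}
Smoothness holds because $|y-x(u)|\geq\delta-x(s_1)$ on the circle. For $\sigma=s$ we have $G=(\kappa(s,\eta_s)+\kappa(s,-\eta_s))/(y-x(s))$, and the residue theorem gives $N(s,s)$.

Let $0<s<\sigma$. Since $x'>0$ on $[s,\sigma]$, the functions $u\mapsto|y-x(u)|^{-1/2}$ are uniformly integrable there. Thus $|G|\leq C|y-x(s)|^{-1/2}|y-x(\sigma)|^{-1/2}$, and $G$ has boundary values on the cut. At $y+i0$ the root which is positive for $u<s_y$ equals $i\sqrt{x(u)-y}$ for $u>s_y$. At $y-i0$ it equals $-i\sqrt{x(u)-y}$. The two sides together produce all four combinations of signs in~$BK$, and
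\begin{equation}\label{eq:jump}
G(y-i0;\sigma,s)-G(y+i0;\sigma,s)=iB(\sigma,y)K(y,s).
\end{equation}
Shrinking the circle to the cut proves~\eqref{eq:BK}.
\end{proof}

Let $\mathcal Na(\sigma)=\int_0^\sigma N(\sigma,s)a(s)\,\der s$. Differentiation turns $\mathcal Na=\varphi$ into a Volterra equation of the second kind with a smooth kernel. So $\mathcal N$ is injective on~$L^1$, and for smooth~$\varphi$ with $\varphi(0)=0$ we have
\begin{equation}\label{eq:Ninverse}
\mathcal N^{-1}\varphi(s)=n_1(s)\varphi'(s)+n_0(s)\varphi(s)+\int_0^sn_2(s,\sigma)\varphi(\sigma)\,\der\sigma
\end{equation}
with smooth $n_0,n_1,n_2$. The term of~$B$ with the minus sign factors as $Z(y)E(y,\sigma)$, where
\begin{equation}\label{eq:E}
\begin{gathered}
E(y,\sigma)=\frac{e^{-\Phi(y,\sigma)}}{\sqrt{x(\sigma)-y}},\qquad Z(y)=e^{\Phi(y,s_y)},\\
\Phi(y,\sigma)=k\int_\sigma^{s_1}\frac{\lambda\big(u,-i\sqrt{x(u)-y}\big)}{\sqrt{x(u)-y}}\,\der u .
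\end{gathered}
\end{equation}

\subsection{The fiberwise analytic case}
We solve $\abel a=g$ for sources~$g$ concentrating at $y=0$, and normalize them so that the solutions have a nonzero limit.

\begin{proof}[Proof of lemma~\ref{lem:analytic}]
Choose $\delta$ and then $s_1$ so small that section~\ref{sec:contour} applies and $\operatorname{Re}\lambda\geq c$ for $|\eta|^2\leq2\delta$.

We first use the argument of Glaeser's inequality. Extended by zero to $s<0$, the function~$x'$ is nonnegative and has a Lipschitz derivative. Hence $0\leq x'(s)-tx''(s)+Ct^2$ for all $t>0$, which gives $x''\leq C\sqrt{x'}$. Therefore $((x')^{3/2})'\leq Cx'$, and $x'\leq Cx^{2/3}$. Changing variables, we get for small~$\sigma$
\begin{equation}\label{eq:lower}
\int_\sigma^{s_1}x^{-1/2}\,\der u\geq c\,x(\sigma)^{-1/6},\qquad
\Lambda(\sigma):=\int_\sigma^{s_1}x^{-3/2}\,\der u\geq c\,x(\sigma)^{-7/6}.
\end{equation}
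Consequently
\begin{equation}\label{eq:decay}
\begin{gathered}
|Z(y)|^{-1}\leq Ce^{-cy^{-1/6}},\qquad
|E(y,\sigma)|\leq\frac{Ce^{-cx(\sigma)^{-1/6}}}{\sqrt{x(\sigma)-y}},\\
|B(\sigma,y)-Z(y)E(y,\sigma)|\leq(x(\sigma)-y)^{-1/2}.
\end{gathered}
\end{equation}
On the set $0\leq y\leq x(\sigma)/2$, each derivative of~$E$ costs at most a power of $1/x(\sigma)$. So all derivatives of~$E$ are bounded there, and $\varphi_j(\sigma)=\partial_y^jE(0,\sigma)$ is smooth and flat at~$0$ for every $j\geq0$. By~\eqref{eq:Ninverse} the same is true of $a_j=\mathcal N^{-1}\varphi_j$.

We claim that $\abel a_j=0$. Take $\mu\in C_c^\infty((1,2))$ with integral~$1$, and put $\mu_\eps(y)=\eps^{-1}\mu(y/\eps)$ and $g_\eps=(-1)^j\mu_\eps^{(j)}/Z$. By lemmas~\ref{lem:abel} and~\ref{lem:modes} there is a smooth~$a^\eps$, vanishing near~$0$, with $\abel a^\eps=g_\eps$. Fubini's theorem and~\eqref{eq:BK} give
\[
\mathcal Na^\eps(\sigma)=\int_0^{x(\sigma)}B(\sigma,y)g_\eps(y)\,\der y .
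\]
Where $x(\sigma)\leq4\eps$, both this integral and $\varphi_j(\sigma)$ tend uniformly to zero as $\eps\to0$, by~\eqref{eq:decay}. Where $x(\sigma)>4\eps$, integration by parts shows that the integral is
\[
\int\mu_\eps(y)\,\partial_y^jE(y,\sigma)\,\der y+o(1)=\varphi_j(\sigma)+o(1),
\]
again uniformly. So $\mathcal Na^\eps\to\varphi_j$ uniformly on $[0,s_1]$. For $\psi\in C_c^\infty((0,x(s_1)))$, formulas \eqref{eq:Ninverse} and~\eqref{eq:transpose} and one integration by parts now yield
\[
\int\psi\,\abel a_j\,\der y=\int a_j\,\abel^t\psi\,\der s=\lim_{\eps\to0}\int a^\eps\,\abel^t\psi\,\der s=\lim_{\eps\to0}\int\psi g_\eps\,\der y=0 .
\]

It remains to see that the $\varphi_j$ are linearly independent. Let $\ell(\sigma)=\partial_y\log E(0,\sigma)$. Then
\[
\ell(\sigma)=\frac1{2x(\sigma)}-\frac k2\int_\sigma^{s_1}\Big(\lambda(u,-i\sqrt x)\,x^{-3/2}+O(x^{-1})\Big)\der u ,
\]
so $|\ell|$ is comparable to~$\Lambda$ as $\sigma\to0$, by~\eqref{eq:lower}. For $q\geq2$ we have $\partial_y^q\log E(0,\sigma)=O(x(\sigma)^{1-q}\Lambda)=o(\Lambda^q)$. Thus $\varphi_j=\varphi_0\ell^j(1+o(1))$ with $|\ell|\to\infty$, which proves independence.
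\end{proof}

\begin{remark}
For the model $\lambda=\kappa=1$ the first solution can be checked directly. The function $U=\varphi_0(s)/(\eta+i\sqrt{x(s)})$ satisfies
\[
(\eta\partial_s-\tfrac12x'\partial_\eta+ik)U=\varphi_0'
\]
and vanishes at $s=0$. Hence $\abel\varphi_0'=0$.
\end{remark}

\subsection{The finite type case}
Suppose now that $x(s)=s^m\tilde x(s)$ with $m\geq3$ and $\tilde x(0)>0$. After the rescaling
\[
s=\eps^2S,\quad\eta=\eps^mH,\quad y=\eps^{2m}Y,\quad\theta=\eps^{2-m}\Theta,
\]
the system~\eqref{eq:flow}, written with $\Theta$ as the parameter, depends smoothly on~$\eps$ up to $\eps=0$. For $Y$ in a compact subset of $(0,\infty)$ and small~$\eps$, the geodesic arcs are graphs $S=S_\eps(Y,\Theta)$, and
\begin{equation}\label{eq:scaled}
\abel a(y)=\eps^{2-m}\int a\big(\eps^2S_\eps(Y,\Theta)\big)\,w_\eps(Y,\Theta)\,e^{i\Theta/h}\,\der\Theta,\qquad h=\frac{\eps^{m-2}}k,
\end{equation}
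with the smooth positive weight $w_\eps=\kappa/\lambda$. We use the scales $\eps_j=2^{-j/(2m)}$ and the intervals $I_j=[2^{-j-1},2^{-j+1}]$. Sobolev norms are taken in the original variables $s$ and~$y$. Rescaling changes them only by powers of~$2^j$.

\begin{lemma}\label{lem:scale}
There are an integer $L\geq2$, positive numbers~$\alpha_q$ and, for large~$j$, linear operators $\mathcal R_j$ on functions~$g$ supported in~$I_j$ with the following properties. The function $\mathcal R_jg$ is supported where $2^{-j-L}\leq x(s)\leq2^{-j+L}$, and for all $q,D\geq0$
\begin{align}
\|\mathcal R_jg\|_{H^q}&\leq C_q2^{\alpha_qj}\|g\|_{H^{q+1}},\label{eq:R}\\
\|\abel\mathcal R_jg-g\|_{H^q(0,2^{-j+L+1})}&\leq C_{q,D}2^{-Dj}\|g\|_{L^2}.\label{eq:near}
\end{align}
Moreover, every $a$ supported where $x(s)\leq2^{-j+L}$ satisfies
\begin{equation}\label{eq:far}
\|\abel a\|_{H^q(2^{-j+L+1},\,x(s_1))}\leq C_q2^{\alpha_qj}\|a\|_{L^2}.
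\end{equation}
\end{lemma}

\begin{proof}
Rescaling with $\eps^{2m}$ comparable to~$y$ shows that each derivative $\partial_y^qK(y,s)$ is bounded by a power of $1/y$ on the set $x(s)\leq y/2$. This gives~\eqref{eq:far}.

To construct $\mathcal R_j$, consider the generalized Radon transform
\[
\mathcal Jf(Y,\Theta_0)=\int f\big(S_\eps(Y,\Theta),\Theta_0+\Theta\big)w_\eps(Y,\Theta)\,\der\Theta
\]
on $\{S>0\}$. It is a Fourier integral operator of order $-1/2$. Its canonical relation pairs the multiples of $\der S-\partial_\Theta S_\eps\,\der\Theta$ at a point of a curve with the corresponding multiples of
\begin{equation}\label{eq:covector}
\partial_YS_\eps\,\der Y-\partial_\Theta S_\eps\,\der\Theta_0 .
\end{equation}
The slope $\partial_\Theta S_\eps=H/\lambda$ has positive derivative in~$H$ for small~$\eps$. A point and a slope therefore determine the curve, uniquely and smoothly. So the projection of the canonical relation to the cotangent bundle of the $(S,\Theta)$-plane is an injective immersion. This is the Bolker condition for the transform~$\mathcal J^*$.

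We use the following standard consequence of that condition~\cite[Chapter~VI]{GS}, \cite{Q80}. For a nonnegative $\chi=\chi(S)\in C_c^\infty((0,\infty))$, the operator $\mathcal J\chi\mathcal J^*$ is pseudodifferential of order~$-1$, and it is elliptic at each covector which the canonical relation pairs with a point where $\chi>0$.

We check that every covector occurs. For $\eps=0$, homogeneity gives $S_0(Y,\Theta)=Y^{1/m}S_0(1,Y^{1/2-1/m}\Theta)$, whence
\[
Y\partial_YS_0=\frac1mS_0+\Big(\frac12-\frac1m\Big)\Theta\,\partial_\Theta S_0 .
\]
This is positive at $\Theta=0$. It is negative near both ends of the arc, because $m>2$, and $S_0=0$ and $\Theta\,\partial_\Theta S_0<0$ at the ends. Hence for $1/4\leq Y\leq4$ and small~$\eps$, the function $\partial_YS_\eps$ has zeros $\Theta_-<0<\Theta_+$, and $S_\eps$ maps $[\Theta_-,\Theta_+]$ into a fixed compact subset of $(0,\infty)$. Choose $\chi>0$ on that subset. Since $\partial_\Theta S_\eps$ has opposite signs at~$\Theta_\pm$, every real linear combination of $\partial_YS_\eps$ and $\partial_\Theta S_\eps$ vanishes somewhere on $[\Theta_-,\Theta_+]$. Thus the nonzero covectors~\eqref{eq:covector} run through all lines, and $\mathcal J\chi\mathcal J^*$ is elliptic for $1/4\leq Y\leq4$.

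Fix $L$ so that $2^{-L}\leq\eps^{-2m}x(\eps^2S)\leq2^L$ on $\operatorname{supp}\chi$ for small~$\eps$. Let $\mathcal Q$ be a parametrix of order~$1$ for $\mathcal J\chi\mathcal J^*$ near $1/2\leq Y\leq2$, with kernel supported close to the diagonal. The symbols are independent of~$\Theta_0$ and smooth in~$\eps$, so we may take $\mathcal Q$ invariant under translations in~$\Theta_0$, with bounds uniform in~$\eps$. For inputs supported in $1/2\leq Y\leq2$ and outputs restricted to $Y\leq2^{L+1}$, the operator $\mathcal J\chi\mathcal J^*\mathcal Q-\mathrm{Id}$ has a uniformly smooth kernel. It is a convolution in~$\Theta_0$ with uniformly bounded support.

The operator $\chi\mathcal J^*\mathcal Q$ maps $g(\eps^{2m}Y)e^{i\Theta_0/h}$ to a function $\tilde a(S)e^{i\Theta/h}$. For $\eps=\eps_j$ set $\mathcal R_jg(s)=\eps^{m-2}\tilde a(s/\eps^2)$. As $\chi\mathcal J^*\mathcal Q$ has order $1/2$ and its canonical relation is a local graph, we obtain~\eqref{eq:R}. The smooth convolution kernel contributes $O(h^\infty)$ at frequency $1/h$, so \eqref{eq:scaled} gives~\eqref{eq:near}.
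\end{proof}

The far error~\eqref{eq:far} need not be small. However, it only passes from small scales to larger ones, and a rapidly growing weight absorbs it.

\begin{proof}[Proof of lemma~\ref{lem:finite}]
Choose $\omega\in C_c^\infty((1/2,2))$ with $\sum_{i\in\Z}\omega(2^iy)=1$ for $y>0$, and let $\alpha=\alpha_0+\alpha_1+3$. For a large integer~$J$, consider the Banach space of sequences $\mathbf g=(g_j)_{j\geq J}$ with $\operatorname{supp}g_j\subset I_j$ and
\[
\|\mathbf g\|_*=\sum_{j\geq J}2^{\alpha j^2}\|g_j\|_{H^1}<\infty .
\]
Define
\[
Pe=\big(\omega(2^i\cdot)e\big)_{i\geq J},\qquad \mathcal E\mathbf g=\sum_jP(\abel\mathcal R_jg_j-g_j).
\]
We estimate the contribution of~$g_j$ to the $i$th component of $\mathcal E\mathbf g$.
\begin{itemize}
\item For $i>j+L$ it vanishes, by the support of $\mathcal R_jg_j$.
\item For $|i-j|\leq L$ the ratio of the weights is at most $C2^{2\alpha Lj}$, which is absorbed by~\eqref{eq:near}.
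\item For $i<j-L$ its norm is at most $C2^{(\alpha-2)j}\|g_j\|_{H^1}$ by lemma~\ref{lem:scale}. The ratio of the weights is at most $C2^{-2\alpha j}$, and there are fewer than~$j$ such indices.
\end{itemize}
We may therefore fix $J$ so that $\|\mathcal E\|\leq1/2$. Define $s_0$ by $x(s_0)=2^{-J}$.

Let $\beta$ range over a finite-dimensional space of test functions supported where $1/2<\tilde x(0)S^m<2$, with the $L^2$ norm. For a large integer~$l$ put
\[
a_0(s)=\beta(s/\eps_l^2),\qquad\mathbf g=-(\mathrm{Id}+\mathcal E)^{-1}P\abel a_0,\qquad a=a_0+\sum_j\mathcal R_jg_j .
\]
Summing the components of $\mathbf g+\mathcal E\mathbf g+P\abel a_0=0$ gives $\abel a=0$ on $(0,2^{-J}]$. The same equation and lemma~\ref{lem:scale} show that each $g_i$ is smooth, and that for $i>l+1$
\[
\|g_i\|_{H^q}\leq C_q\sum_{j\geq i-L}2^{C_qj}\|g_j\|_{H^1}.
\]
This decays faster than every power of~$2^{-i}$. By~\eqref{eq:R}, the function~$a$ is smooth and flat at~$0$, so $a\in V_k(s_0)$.

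We show that $\beta\mapsto a$ is injective for large~$l$. Integration by parts in~\eqref{eq:scaled} gives $\|\abel a_0\|_{H^1(0,2^{-l+L+4})}\leq C_D2^{-Dl}\|\beta\|$ for every~$D$. This controls the components of $P\abel a_0$ with $i\geq l-L-3$, and those with $i>l+1$ vanish. Using~\eqref{eq:far} for the others, we get
\[
\|\mathbf g\|_*\leq2\|P\abel a_0\|_*\leq C2^{\alpha l+\alpha(l-L-3)^2}\|\beta\| .
\]
Only the terms $\mathcal R_jg_j$ with $|j-l|\leq L+1$ meet the support of~$a_0$. By~\eqref{eq:R}, their $L^2$ norms are at most
\[
C2^{\alpha l-\alpha(l-L-1)^2}\|\mathbf g\|_*\leq C2^{-2\alpha l}\|\beta\| .
\]
For large~$l$ this is much smaller than $\|a_0\|_{L^2}=2^{-l/(2m)}\|\beta\|$, which proves injectivity. The dimension of the space of functions~$\beta$ was arbitrary, and $s_0$ does not depend on it.
\end{proof}

\section{Injectivity without the Herglotz condition}\label{sec:example}
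We prove theorem~\ref{thm:example} by a Baire category argument. Near a flat point of~$x$ one can insert an approximate inflection point. Solutions of the transposed Abel equation are exponentially large there, so a very small change of the norm has a prescribed effect on that equation.

\subsection{A space of Finsler norms}
Start from a Riemannian metric $\der r^2+\bar b(r)^2g_{S^{n-1}}$, where $\bar b(r)=r$ near~$0$, and $\bar b'$ is flat at~$r_*$ and positive elsewhere. Let $(\bar x,\bar\Xi)$ be its functions from section~\ref{sec:herglotz}. Fix small $s_1$ and~$\eta_1$ with $\bar x(s_1)<\eta_1^2$. Consider the Fr\'echet space of real pairs
\[
(x,\Xi)\in C^\infty([0,s_1])\times C^\infty([0,s_1]\times[-\eta_1,\eta_1])
\]
with $x$ flat at~$0$ and $\Xi$ odd in~$\eta$. Let $\mathcal X$ consist of the pairs in a small open neighborhood of $(\bar x,\bar\Xi)$ for which $x'>0$ on $(0,s_1]$. This is a nonempty $G_\delta$ set, hence a Baire space.

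Every pair in~$\mathcal X$ comes from a norm on~$M$. Indeed, Seeley's continuous extension operator~\cite{See} extends $x-\bar x$ and $\Xi-\bar\Xi$ to small functions supported in a slightly larger region. We extend the first by zero to $s<0$ and keep the second odd in~$\eta$. Displace the ellipses $\{F^*=1\}$ near $p=\bar b$ by these differences, using an even cutoff in~$\eta$, and do the same symmetrically near $p=-\bar b$. The curves stay positively curved, are symmetric in both $\xi$ and~$p$, and are unchanged near $p=0$. Replacing $p$ by the length of the angular momentum, we get a smooth $O(n)$-invariant reversible norm. It has $b'(r_*)=0$ and $b'>0$ elsewhere.

For these norms $\lambda$ and~$\kappa$ are even in~$\eta$. Hence $\abel_k=\abel_{-k}$ has a real kernel.

\begin{lemma}\label{lem:dense}
Let $k\geq1$, $\eps>0$, and let $\varphi\in L^2(0,s_1)$ be real. The set of pairs in~$\mathcal X$ such that $\|\abel_k^t\psi-\varphi\|_{L^2}<\eps$ for some $\psi\in C_c^\infty((0,x(s_1)))$ is open and dense.
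\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:example}]
Apply lemma~\ref{lem:dense} for all $k\geq1$, all rational~$\eps$ and a countable dense set of~$\varphi$. By Baire's theorem there is a pair for which every $\abel_k^t$ with $k\neq0$ has dense range. These $\abel_k$ are then injective on $L^2(0,s_1)$. The operator~$\abel_0$ is injective by lemma~\ref{lem:abel} with the orientation reversed. Indeed, in the variable $v=x(s)$ it acts on the integrable function $a/x'$, with the kernel $W=2\kappa(s_v,\sqrt{y-v})$, which is uniformly Lipschitz in~$y$.

Let $f\in L^2(M)$ and $\geod f=0$. By section~\ref{sec:finsler} we may work in a plane. Since $b$ is strictly increasing, \eqref{eq:onesided} holds at every $r\neq r_*$. Lemma~\ref{lem:strip} gives $f=0$ for $r>r_*$. The Fourier coefficients of~$f$ then satisfy $\abel_ka_k=0$, so $f=0$ for $r>r_*-s_1$. A second use of lemma~\ref{lem:strip} gives $f=0$.
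\end{proof}

\subsection{Proof of the density lemma}
\begin{proof}[Proof of lemma~\ref{lem:dense}]
Openness follows from~\eqref{eq:transpose}. For density it suffices to find $\psi\in L^{3/2}$ with compact support in $(0,x(s_1))$. Indeed, $|K(y,s)|\leq C(y-x(s))^{-1/2}$, so by Young's inequality $\abel_k^t$ is bounded from $L^{3/2}$ of each compact subinterval to~$L^2$, and we can mollify~$\psi$. We now make three arbitrarily small changes to a given pair.

\smallskip\noindent\emph{Step 1: making $\Xi$ analytic.}
Approximate $\Xi$ by an odd polynomial in~$\eta$ with coefficients smooth in~$s$. Then section~\ref{sec:contour} applies with any fixed $\delta>x(s_1)$. The functions $B$ and~$N$ are real, and $E,Z>0$. As $\mathcal N$ is injective, the functions $N(\sigma,\cdot)1_{(0,\sigma)}$ span a dense subspace of~$L^2$. Choose finitely many $\sigma_i\in(0,s_1)$ and $c_i\in\R$ such that
\[
\phi=\sum_ic_iN(\sigma_i,\cdot)1_{(0,\sigma_i)}\quad\text{and}\quad e(y)=\sum_ic_iE(y,\sigma_i)
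\]
satisfy $\|\phi-\varphi\|_{L^2}<\eps/2$ and $e(0)\neq0$.

\smallskip\noindent\emph{Step 2: inserting an approximate inflection point.}
Fix a smooth $\beta\geq0$ which equals~$1$ outside $(1/2,3/2)$, vanishes only at~$1$, and has $\beta''(1)>0$. For small $\hat s>0$ and $0\leq\nu\leq1$ define
\[
x_\nu(s)=\int_0^sx'(u)\big(\nu+(1-\nu)\beta(u/\hat s)\big)\,\der u .
\]
Since $x$ is flat at~$0$, we have $x_\nu\to x$ in~$C^\infty$ as $\hat s\to0$, uniformly in~$\nu$. From now on a subscript~$\nu$ refers to the pair $(x_\nu,\Xi)$, which belongs to~$\mathcal X$ for $\nu>0$, and we suppress~$k$. Put $\hat y=x_0(\hat s)$. For $\nu=0$ the function~$N_0$ is defined by the contour integral, and $K_0$, $B_0$, $Z_0$ are defined for $y<\hat y$. Fix $\hat s<\frac12\min\sigma_i$ so small that $\|\phi_0-\varphi\|_{L^2}<\eps/2$ and $e_0(\hat y)\neq0$.

Let $s'=\hat s/4$, $y'=x(s')$, and
\[
\psi_\nu(y)=\sum_ic_iB_\nu(\sigma_i,y)\,1_{(y',x_\nu(\sigma_i))}(y).
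\]
For $\nu>0$ this function is in~$L^{3/2}$, and $\abel_\nu^t\psi_\nu=\phi_\nu$ on $(s',s_1)$ by~\eqref{eq:BK}. For $s<s'$, formula~\eqref{eq:jump} gives
\[
\abel_\nu^t\psi_\nu(s)=-i\sum_ic_i\int_\Gamma G_\nu(y;\sigma_i,s)\,\der y,
\]
where $\Gamma$ is the positively oriented circle with diameter $[y',\delta]$, starting and ending at~$y'$. On~$\Gamma$ we have $|y-x_\nu(u)|\geq c|y'-x_\nu(u)|$. Moreover $x_\nu=x$ near~$s'$ and $x'(s')>0$. So the exponents in~$G_\nu$ are uniformly bounded, and $|G_\nu|\leq C|y-y'|^{-1/2}$ uniformly in $\nu$ and $s<s'$. By dominated convergence,
\begin{equation}\label{eq:residual}
\abel_\nu^t\psi_\nu\to\phi_0-\varrho\quad\text{in }L^2\text{ as }\nu\to0,
\end{equation}
for a real function $\varrho\in L^2$ supported in $[0,s']$. Also $\psi_\nu\to\psi_0$ locally uniformly on $(y',\hat y)$. Our task is to cancel~$\varrho$.

\smallskip\noindent\emph{Step 3: growth of $\psi_0$.}
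For $y<\hat y$ let
\[
\vartheta(y,s)=\int_s^{s_y}\frac{\lambda(u,\sqrt{y-x_0(u)})}{\sqrt{y-x_0(u)}}\,\der u,\qquad\Omega(y)=\vartheta(y,s'),\qquad\Psi=\psi_0e^{ik\Omega},
\]
and put $d=\hat y-y$. By~\eqref{eq:E} and the evenness of~$\lambda$, we have $\psi_0=Z_0e_0+Z_0^{-1}\tilde e$ with $e_0$ and~$\tilde e$ smooth near~$\hat y$.

Near~$\hat s$ there is a smooth coordinate~$v$ with $x_0-\hat y=v^3$. Up to smooth functions of~$d$, both $\Omega$ and $\log Z_0$ have the form
\[
\int\Upsilon(v,d)\,|d+v^3|^{-1/2}\,\der v=d^{-1/6}\int\Upsilon(d^{1/3}w,d)\,|1+w^3|^{-1/2}\,\der w .
\]
Here $\Upsilon$ is smooth and compactly supported, $\Upsilon(0,0)>0$, and the integration is over $w<-1$ and $w>-1$, respectively. Dominated convergence applies to the last integral, also after applying powers of $d\,\partial_d$. It follows that
\[
\log\Psi=\gamma d^{-1/6}(1+o(1))\quad\text{as }d\to0,\qquad\operatorname{Re}\gamma>0,\quad\operatorname{Im}\gamma>0,
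\]
and that this relation may be differentiated twice. In particular:
\begin{itemize}
\item $|\Psi'|$ grows faster than every power of $1/d$;
\item $\Psi/\Psi'\to0$ and $\Psi''/\Psi'=O(d^{-7/6})$;
\item $\Psi'/|\Psi'|$ takes every value on the unit circle arbitrarily close to~$\hat y$.
\end{itemize}

\smallskip\noindent\emph{Step 4: cancelling $\varrho$.}
For $s\leq s'$ and $y$ near~$\hat y$, the variable~$\eta$ stays away from zero. Write the branch $\eta>0$ as $\xi(s,y)=\Xi(s,\sqrt{y-x(s)})$. Then $\partial_s\vartheta=-\partial_y\xi$ and
\[
K_0=2(\xi+p\,\partial_y\xi)\cos k\vartheta,\qquad p=b(r_*)-y .
\]
Let $Q$ be a real smooth function supported in $[0,s']$, and let $\chi$ be a real test function supported just below~$\hat y$. Replace $\xi$ by $\xi-\chi(y)Q'(s)$, and change $\Xi$ for $\eta<0$ so that it stays odd. Then $\vartheta$ becomes $\vartheta+\chi'Q$. The new kernel~$\tilde K_0$ differs from~$K_0$ only for $s\leq s'$ and $y\in\operatorname{supp}\chi$, and Taylor's formula gives
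\begin{gather*}
\tilde K_0-K_0=-2\operatorname{Re}\big(\chi e^{ik\vartheta}Q'+\chi'e^{ik\Omega}\mathcal L_yQ\big)+O\big((|\chi|+|\chi'|)^2\big),\\
\mathcal L_yQ=e^{ik(\vartheta-\Omega)}\big(pQ'-ik(\xi+p\,\partial_y\xi)Q\big).
\end{gather*}
The coefficients of~$\mathcal L_y$ are smooth up to $y=\hat y$ for $s\leq s'$. Integrating by parts, we find
\begin{equation}\label{eq:effect}
\begin{split}
\int\psi_0(\tilde K_0-K_0)\,\der y={}&2\operatorname{Re}\int\chi\,\big(\Psi'\mathcal L_yQ+O(|\Psi|)\big)\,\der y\\
&+O\Big(\int|\Psi|\,(|\chi|+|\chi'|)^2\,\der y\Big).
\end{split}
\end{equation}

Given $\zeta\in\C$ with $|\zeta|=1$, choose $y_j=\hat y-d_j\to\hat y$ with $\Psi'(y_j)=\zeta|\Psi'(y_j)|$. For a fixed test function~$\mu$ of integral~$1$, take
\[
\chi_j(y)=|\Psi'(y_j)|^{-1}d_j^{-2}\,\mu\big((y-y_j)/d_j^2\big).
\]
By step~3, $\chi_j\to0$ in~$C^\infty$ and $\Psi'=\Psi'(y_j)(1+o(1))$ on $\operatorname{supp}\chi_j$. The last term of~\eqref{eq:effect} is $O(d_j^{-8}/|\Psi'(y_j)|)\to0$. So \eqref{eq:effect} tends to $2\operatorname{Re}(\zeta\mathcal L_{\hat y}Q)$, uniformly in~$s$.

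Choose a real $\tilde\varrho\in C_c^\infty((0,s'))$ with $\|\tilde\varrho-\varrho\|_{L^2}<\eps/4$. Solve the linear ordinary differential equation $2\mathcal L_{\hat y}(Q_1+iQ_2)=\tilde\varrho$ for real $Q_1,Q_2$ vanishing near~$s'$. Perform the perturbation above with $(Q,\zeta)=(Q_1,1)$ and with $(Q,\zeta)=(Q_2,i)$, using disjoint supports in~$y$ so that the effects add. We obtain $\tilde\Xi$ arbitrarily close to~$\Xi$ with
\[
\Big\|\int\psi_0(\tilde K_0-K_0)\,\der y-\varrho\Big\|_{L^2}<\frac\eps2 .
\]

Finally, keep $\tilde\Xi$ fixed and let $\nu\to0$. Since $x_\nu=x$ on $[0,s']$, the difference $\tilde K_\nu-K_\nu$ is supported in a fixed compact subset of $(y',\hat y)\times[0,s']$, and it converges uniformly to $\tilde K_0-K_0$. Together with~\eqref{eq:residual}, this shows that for small $\nu>0$ the transposed operator of the pair $(x_\nu,\tilde\Xi)\in\mathcal X$ maps $\psi_\nu$ to within distance~$\eps$ of~$\varphi$.
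\end{proof}

\begin{thebibliography}{99}
\bibitem{Cor} A.~M. Cormack. Representation of a function by its line integrals, with some radiological applications. \emph{J. Appl. Phys.}, 34:2722--2727, 1963.
\bibitem{dHI} M.~V. de Hoop and J.~Ilmavirta. Abel transforms with low regularity with applications to X-ray tomography on spherically symmetric manifolds. \emph{Inverse Problems}, 33:124003, 2017.
\bibitem{dHILS} M.~V. de Hoop, J.~Ilmavirta, M.~Lassas, and T.~Saksala. Determination of a compact Finsler manifold from its boundary distance map and an inverse problem in elasticity. arXiv:1901.03902.
\bibitem{GM} M.~Gerver and V.~Markushevich. Determination of a seismic wave velocity from the travel-time curve. \emph{Geophys. J. R. Astr. Soc.}, 11:165--173, 1966.
\bibitem{Gui} C.~Guillarmou. Lens rigidity for manifolds with hyperbolic trapped sets. \emph{J. Amer. Math. Soc.}, 30:561--599, 2017.
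\bibitem{GS} V.~Guillemin and S.~Sternberg. \emph{Geometric Asymptotics}. American Mathematical Society, 1977.
\bibitem{Hel} S.~Helgason. \emph{Integral Geometry and Radon Transforms}. Springer, 2011.
\bibitem{IMo} J.~Ilmavirta and F.~Monard. Integral geometry on manifolds with boundary and applications. arXiv:1806.06088.
\bibitem{IM} J.~Ilmavirta and K.~M\"onkk\"onen. The geodesic ray transform on spherically symmetric reversible Finsler manifolds. arXiv:2203.16886.
\bibitem{MSU} F.~Monard, P.~Stefanov, and G.~Uhlmann. The geodesic ray transform on Riemannian surfaces with conjugate points. \emph{Comm. Math. Phys.}, 337:1491--1513, 2015.
\bibitem{PSU} G.~P. Paternain, M.~Salo, and G.~Uhlmann. \emph{Geometric Inverse Problems: With Emphasis on Two Dimensions}. Cambridge University Press, 2023.
\bibitem{Q80} E.~T. Quinto. The dependence of the generalized Radon transform on defining measures. \emph{Trans. Amer. Math. Soc.}, 257:331--346, 1980.
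\bibitem{Q83} E.~T. Quinto. The invertibility of rotation invariant Radon transforms. \emph{J. Math. Anal. Appl.}, 91:510--522, 1983.
\bibitem{Rom} V.~G. Romanov. Reconstructing a function by means of integrals along a family of curves. \emph{Siberian Math. J.}, 8:923--925, 1967.
\bibitem{See} R.~T. Seeley. Extension of $C^\infty$ functions defined in a half space. \emph{Proc. Amer. Math. Soc.}, 15:625--626, 1964.
\bibitem{Sha} V.~A. Sharafutdinov. Integral geometry of a tensor field on a surface of revolution. \emph{Siberian Math. J.}, 38:603--620, 1997.
\bibitem{Ste} P.~Stefanov. Local and global lens rigidity and tensor tomography on Riemannian surfaces. arXiv:2612.40316.
\bibitem{UV} G.~Uhlmann and A.~Vasy. The inverse problem for the local geodesic ray transform. With an appendix by H.~Zhou. \emph{Invent. Math.}, 205:83--120, 2016.
\bibitem{Whi} H.~Whitney. Differentiable even functions. \emph{Duke Math. J.}, 10:159--160, 1943.
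\end{thebibliography}
\end{document}
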